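# Non-deterministic Functions as Session-Typed Processes, Tightly and in Polynomial Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel, Paulus, Nantes-Sobrinho, and Pérez translated a resource λ-calculus into a session-typed π-calculus with non-confluent choice. Their translation has exponential size, and its correctness up to structural congruence is stated only for a lazy semantics of choice. We give a new typed translation between the same calculi, with three improvements. First, it has size $O(|M|^4)$. Second, it is complete, weakly sound, and success sensitive up to structural congruence under both the lazy and the eager semantics. Finally, on reductions that do not copy processes, every term is bisimilar to its translation. The translation treats fetching a resource as a request to an enclosing substitution. It is compositional at each value of a step index, and is driven by a single top-level clock.

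## 1 Introduction

This paper gives a new translation between two typed calculi with *non-determinism*, both due to Van den Heuvel et al. [10]. In the source calculus, $\lambda^\ell_{\mathtt C}$, a function is applied to a bag of linear resources, and a variable in head position fetches any one of them. In the target calculus, $\mathsf s\pi^+$, session types derived from linear logic [4,5,20] govern a choice operator that discards alternatives. Choice has two semantics. The *lazy* one keeps every alternative that can take part in a synchronization, and the *eager* one [9] keeps just one.

The main theorem of [10] states that a translation in the style of Milner [12] is complete, weakly sound, and success sensitive under the lazy semantics. The statement is *tight*: processes are compared by structural congruence. Its authors point out two limitations. The translation is exponential in the size of bags. Also, under the eager semantics it is only *loosely* correct, that is, up to a preorder that forgets alternatives [9,10,14].

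Both limitations are visible in the following term, adapted from [10]:
$$\big(x_1\,\langle x_2\,\langle x_3\,\langle\rangle\rangle\rangle\big)\,\langle\!|\,N_1,N_2,N_3/x_1,x_2,x_3\,|\!\rangle .$$
It has three reducts, one for each resource that $x_1$ may fetch. Its translation in [10] chooses among six copies of the body, one for each assignment of resources to variables. With $k$ resources there are $k!$ copies. An eager synchronization for $x_1$ keeps one copy, and so it also decides for $x_2$ and $x_3$.

One would rather keep the bag in one place and let variables ask for resources. Typing obstructs this twice. A channel from each variable to the bag would create a cycle, so requests must travel through the term. But then the type of a term mentions the types of the resources it may request, which can include its own type, and $\mathsf s\pi^+$ has neither recursion nor polymorphism.

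We break this circularity by indexing types and processes with a *level*, which all subterms decrease together at each source reduction. Unfolding the levels naively would again be exponential. Instead, all branches of a process share one copy of the code for the next level.

**Contributions.** After recalling the calculi (§2, §3), we present in §4:

- A translation that preserves types (Theorem 1) and has polynomial size (Theorem 2).
- A bisimulation between terms and their translations, for reductions that do not copy processes (Theorem 3).
- Tight correctness under both semantics, with their rules unchanged (Theorem 4, our main result).

Related work and the costs of the construction are discussed in §5. The appendices contain the proofs. From [9,10] we use only the definitions and type preservation for processes.

## 2 A Typed π-calculus with Choice

We recall the fragment of $\mathsf s\pi^+$ that we need. We write $+$ for its choice operator and $\checkmark$ for success.

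### 2.1 Syntax and Semantics

$$\begin{aligned}P,Q ::={}& \mathbf 0 \;\big|\; \checkmark \;\big|\; [x\leftrightarrow y] \;\big|\; (\nu x)(P\mid Q) \;\big|\; (P\mid Q) \;\big|\; P+Q \;\big|\; \bar x[\,] \;\big|\; x();P\\ \big|\;& \bar x[y];(P\mid Q) \;\big|\; x(y);P \;\big|\; \bar x.\ell;P \;\big|\; x.\mathsf{case}\{i:P_i\}_{i\in I}\end{aligned}$$

Structural congruence $\equiv$ includes α-conversion and the symmetry of forwarders and of $(\nu x)(P\mid Q)$. It makes $\mid$ associative and commutative with unit $\mathbf 0$, and makes $+$ associative, commutative, and idempotent. For $x\notin\mathit{fn}(Q)$ and $y\notin\mathit{fn}(R)$, it has the scope laws
$$(\nu x)((P\mid Q)\mid R)\equiv(\nu x)(P\mid R)\mid Q,\qquad (\nu x)((\nu y)(P\mid Q)\mid R)\equiv(\nu y)((\nu x)(P\mid R)\mid Q).$$

*ND-contexts* are given by $\mathtt N::=[\cdot] \;\big|\; (\mathtt N\mid P) \;\big|\; (\nu x)(\mathtt N\mid P) \;\big|\; \mathtt N+P$. *D-contexts* $\mathtt C,\mathtt D$ omit the last clause. Both semantics are closed under $\equiv$ and ND-contexts.

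**Lazy reduction.** The axioms are:
$$\begin{aligned}
(\nu x)\big(\textstyle\sum_i\mathtt C_i[[x\leftrightarrow y]]\mid Q\big)&\leadsto\textstyle\sum_i\mathtt C_i[Q\{y/x\}]\\
(\nu x)\big(\textstyle\sum_i\mathtt C_i[\bar x[\,]]\mid\sum_j\mathtt D_j[x();Q_j]\big)&\leadsto\textstyle\sum_i\mathtt C_i[\mathbf 0]\mid\sum_j\mathtt D_j[Q_j]\\
(\nu x)\big(\textstyle\sum_i\mathtt C_i[\bar x.\ell;P_i]\mid\sum_j\mathtt D_j[x.\mathsf{case}\{k:Q_j^k\}_k]\big)&\leadsto(\nu x)\big(\textstyle\sum_i\mathtt C_i[P_i]\mid\sum_j\mathtt D_j[Q_j^\ell]\big)\\
(\nu x)\big(\textstyle\sum_i\mathtt C_i[\bar x[y];(P_i\mid Q_i)]\mid\sum_j\mathtt D_j[x(y);R_j]\big)&\leadsto\textstyle\sum_i\mathtt C_i\big[(\nu x)(Q_i\mid(\nu y)(P_i\mid\sum_j\mathtt D_j[R_j]))\big]
\end{aligned}$$
There are two further rules.

- *Discard.* A synchronization on $x$ may first delete summands on either side of $(\nu x)$. The summands kept on that side offer a common prefix $\alpha$ on $x$, up to its bound name. Those deleted have the form $\mathtt C[\beta;R]$, where $\beta$ is a different prefix or a forwarder, and $x\in\mathit{fn}(\beta;R)$. A similar clause deletes summands next to those holding the forwarder being reduced.
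- *Distribute.* Any reduct of $(\nu x)(P\mid\mathtt N[\mathtt C[Q_1]+\mathtt C[Q_2]])$ is a reduct of $(\nu x)(P\mid\mathtt N[\mathtt C[Q_1+Q_2]])$.

**Eager reduction.** Take the four axioms with singleton index sets. Allow ND-contexts on the left, and erase their clauses $+\,P$ on the right. Discard and Distribute are absent.

We call a reduction *copy-free* if its derivation uses neither idempotence nor Distribute. In a copy-free eager reduction, no process is ever duplicated.

### 2.2 Session Types

Types are $\mathbf 1$, $\bot$, $A\otimes B$, $A⅋B$, $\oplus\{i:A_i\}_i$, and $\&\{i:A_i\}_i$, with the usual duality $\overline A$. We write $A\multimap B$ for $\overline A⅋B$. The axioms are $\mathbf 0\vdash\emptyset$, $\checkmark\vdash\emptyset$, $\bar x[\,]\vdash x{:}\mathbf 1$, and $[x\leftrightarrow y]\vdash x{:}A,y{:}\overline A$. The rules are:
$$\frac{P\vdash\Gamma,x{:}A\quad Q\vdash\Delta,x{:}\overline A}{(\nu x)(P\mid Q)\vdash\Gamma,\Delta}\qquad\frac{P\vdash\Gamma\quad Q\vdash\Delta}{P\mid Q\vdash\Gamma,\Delta}\qquad\frac{P\vdash\Gamma\quad Q\vdash\Gamma}{P+Q\vdash\Gamma}\qquad\frac{P\vdash\Gamma}{x();P\vdash\Gamma,x{:}\bot}$$
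$$\frac{P\vdash\Gamma,y{:}A\quad Q\vdash\Delta,x{:}B}{\bar x[y];(P\mid Q)\vdash\Gamma,\Delta,x{:}A\otimes B}\qquad\frac{P\vdash\Gamma,y{:}A,x{:}B}{x(y);P\vdash\Gamma,x{:}A⅋B}$$
$$\frac{P\vdash\Gamma,x{:}A_j}{\bar x.j;P\vdash\Gamma,x{:}{\oplus}\{i:A_i\}_i}\qquad\frac{P_i\vdash\Gamma,x{:}A_i\ \text{ for all } i}{x.\mathsf{case}\{i:P_i\}_i\vdash\Gamma,x{:}\&\{i:A_i\}_i}$$

Typing is preserved by $\equiv$, by lazy reduction [10], and by eager reduction [9]. We write $\Pi$ for the set of well-typed processes.

## 3 A Resource λ-calculus

### 3.1 Syntax and Semantics

A bag $C=\langle N_1,\dots,N_k\rangle$ is a sequence of terms. Terms and evaluation contexts are:
$$\begin{aligned}M::={}&y \;\big|\; \checkmark \;\big|\; \mathtt{fail}^{\tilde y} \;\big|\; M\,C \;\big|\; M[\tilde x\leftarrow x] \;\big|\; \lambda x.(M[\tilde x\leftarrow x]) \;\big|\; M[\tilde x\leftarrow x]\langle\!\langle C/x\rangle\!\rangle \;\big|\; M\langle\!|C/\tilde x|\!\rangle\\ E::={}&[\cdot] \;\big|\; E\,C \;\big|\; E[\tilde x\leftarrow x] \;\big|\; E\langle\!|C/\tilde x|\!\rangle\end{aligned}$$
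A *sharing* $M[\tilde x\leftarrow x]$ and an *explicit substitution* $M\langle\!|C/\tilde x|\!\rangle$ bind the variables $\tilde x$, each of which occurs exactly once in $M$. An explicit substitution requires $|C|=|\tilde x|$. An *intermediate substitution* $\langle\!\langle C/x\rangle\!\rangle$ need not satisfy this equation; if it does, we call it *matched*.

Reduction is the closure under $E$ of:
$$\begin{array}{lrcll}
\text{(Beta)}&(\lambda x.M)\,C&\to&M\langle\!\langle C/x\rangle\!\rangle\\
\text{(Sub)}&M[\tilde x\leftarrow x]\langle\!\langle C/x\rangle\!\rangle&\to&M\langle\!|C/\tilde x|\!\rangle&\text{if matched and } M\neq\mathtt{fail}^{\tilde y}\\
\text{(Fetch)}&E[x_j]\langle\!|C/\tilde x|\!\rangle&\to&E[C_i]\langle\!|(C\setminus C_i)/(\tilde x\setminus x_j)|\!\rangle&\text{if } x_j\in\tilde x,\ 1\le i\le|C|\\
\text{(Fail)}&F&\to&\mathtt{fail}^{\mathit{fv}(F)}
\end{array}$$
Rule (Fail) gathers the four failure rules of [10]. In it, $F$ is $\mathtt{fail}^{\tilde y}\,C$, or $\mathtt{fail}^{\tilde y}\langle\!|C/\tilde x|\!\rangle$, or an intermediate substitution to which (Sub) does not apply.

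Every term is uniquely $E[H]$, where the *head* $H$ is a variable, $\checkmark$, a failure, an abstraction, or an intermediate substitution. We write $\Lambda$ for the set of terms.

**Naming.** Reduction copies no subterm, so we can fix names once and for all. Each sharing or explicit substitution has its own name $x$ and a *width* $|x|$, and binds variables of the *family* $x_1,\dots,x_{|x|}$. A sharing $[\tilde x\leftarrow x]$ is named $x$ and binds its whole family. The substitution arising from it keeps the name and the width, even once it is empty. A free variable is a family of width one without a binder.

Let $X(M)$ be the set of families of $M$. Let $|M|$ be the number of constructors of $M$ plus the sum of the widths in $X(M)$. Any term can be named so that $|M|$ is linear in its length.

### 3.2 Intersection Types

Strict types are $\sigma,\tau::=\mathbf{unit}\mid\sigma^k\to\tau$, where $\sigma^k$ is a non-idempotent intersection of $k$ copies of $\sigma$. As in the translation of types in [10], $\sigma^0$ remembers $\sigma$. We need only these properties of a derivation of well-formedness, $\Gamma\vDash M:\tau$:

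- The variables of a family $x$, and the resources substituted for them, have one type $\sigma_x$.
- An abstraction over $x$ whose body has type $\tau$ has type $\sigma_x^{|x|}\to\tau$.
- An application of type $\tau$ has a function of some type $\sigma^j\to\tau$ and any number of resources of type $\sigma$.
- Sharings and substitutions have the type of their body.

## 4 A Polynomial Translation of $\lambda^\ell_{\mathtt C}$ into $\mathsf s\pi^+$

### 4.1 The Translation

**Terms as trees.** We read a term as a tree of *operators*, each with a weight.

| Term | Operator and children | Weight |
|---|---|---|
| $x_j$ | $\mathsf{var}_x$ | 0 |
| $\checkmark$ | $\mathsf{succ}$ | 0 |
| $\mathtt{fail}^{\tilde y}$, or an unmatched intermediate substitution | $\mathsf{fail}$ | 0 |
| $M\,\langle N_1,\dots,N_k\rangle$ | $\mathsf{app}_k(M,\tilde N)$ | 0 |
| $\lambda x.(M[\tilde x\leftarrow x])$ | $\mathsf{abs}_x(M)$ | $\lvert x\rvert+2$ |
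| matched intermediate substitution of $\tilde N$ in $M$ | $\mathsf{int}_x(M,\tilde N)$ | $\lvert x\rvert+1$ |
| explicit substitution of $N_1,\dots,N_k$ in $M$ | $\mathsf{sub}_{x,k}(M,\tilde N)$ | $k$ |
| any other sharing $M[\tilde x\leftarrow x]$ | $\mathsf{sub}_{x,0}(M)$ | 0 |

Let $w(M)$ be the total weight of the tree. The operators $\mathsf{abs}_x$, $\mathsf{int}_x$, and $\mathsf{sub}_{x,k}$ for $k\le|x|$ form one *class*. Every other operator is a class by itself.

Fix a finite set $X$ of families. The *requests* are $\mathsf{get}_x$, of arity 1, and $\mathsf{arg}_{|x|}$, of arity $|x|$, for $x\in X$. The *frames* are the operators $\mathsf{app}_k$ and $\mathsf{sub}_{x,k}$. Frame $\mathsf{app}_k$ *serves* $\mathsf{arg}_k$, and frame $\mathsf{sub}_{x,k}$ serves $\mathsf{get}_x$ if $k\ge1$. A frame *relays* every other $\mathsf{get}$ request and *refuses* every other $\mathsf{arg}$ request.

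**Definition 1 (Status).** A term either *ends* with $e\in\{\mathsf{ok},\mathsf{stop}\}$, or *requests* some $r$, or *advances* to a nonempty list of terms. A requesting term $M$ has a *residual* $M\bullet\tilde A$ for each tuple of terms $\tilde A$ of the arity of $r$.

- $\mathsf{succ}$ ends with $\mathsf{ok}$, and $\mathsf{fail}$ ends with $\mathsf{stop}$.
- $\mathsf{var}_x$ requests $\mathsf{get}_x$, with residual $A$.
- $\mathsf{abs}_x(M)$ requests $\mathsf{arg}_{|x|}$, with residual $\mathsf{int}_x(M,\tilde A)$.
- $\mathsf{int}_x(M,\tilde N)$ advances to $\mathsf{sub}_{x,|x|}(M,\tilde N)$.
- Let $f$ be a frame. If $M$ ends with $e$, so does $f(M,\tilde N)$. If $M$ advances to the terms $M_i$, then $f(M,\tilde N)$ advances to the terms $f(M_i,\tilde N)$. If $M$ requests $r$, then $f(M,\tilde N)$:
  - ends with $\mathsf{stop}$, if $f$ refuses $r$;
  - requests $r$ with residual $f(M\bullet\tilde A,\tilde N)$, if $f$ relays $r$;
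  - advances to $M\bullet\tilde N$, if $f=\mathsf{app}_k$ serves $r$;
  - advances to the $k$ terms $\mathsf{sub}_{x,k-1}(M\bullet N_i,\tilde N\setminus N_i)$, if $f=\mathsf{sub}_{x,k}$ serves $r$.

A term that does not advance is *final*. Such a term is irreducible or bound to fail (Lemma 1).

**Operators as processes.** An operator becomes a process with a name $u$ for its parent, names $\tilde v$ for its children, and a name $l$ for a *library* that holds its code for the next level. It accepts three commands: $\mathsf{drop}$ erases the subterm, $\mathsf{idle}$ lowers its level, and $\mathsf{run}$ executes Definition 1.

We use the following abbreviations. Those on the first line, like inputs, extend to tuples one name at a time.
$$\begin{gathered}
\bar v\langle a\rangle;P:=\bar v[b];([b\leftrightarrow a]\mid P)\qquad \mathsf{kill}(v);P:=\bar v.\mathsf{drop};v();P\qquad \mathsf{age}(v);P:=\bar v.\mathsf{idle};P\\
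u\triangleright_{\tilde v}\{\cdots\}:=u.\mathsf{case}\{\mathsf{drop}:\mathsf{kill}(\tilde v);\bar u[\,],\ \cdots\}\qquad \mathsf{end}_e(\tilde v):=\bar u.e;\mathsf{kill}(\tilde v,l);\bar u[\,]\\
\mathsf{be}_f(\tilde v):=\bar l.f;\bar l\langle\tilde v\rangle;[l\leftrightarrow u]\qquad \mathsf{link}(v):=\mathsf{kill}(l);[v\leftrightarrow u]\\
\mathsf{pick}_{i\le p}\,P_i:=(\nu c)\big(\textstyle\sum_{i=1}^p\bar c.i;\bar c[\,]\ \mid\ c.\mathsf{case}\{i:c();P_i\}_{i\le p}\big)
\end{gathered}$$
We call the sum in $\mathsf{pick}$ a *die* with $p$ faces, also when $p=1$. Numerals are used as labels only in $\mathsf{pick}$.

Process $R_f$ is the reaction of operator $f$ to $\mathsf{run}$. We write $v$ for its first child and $\tilde z$ for the others.
$$\begin{aligned}
R_{\mathsf{succ}}&=\mathsf{end}_{\mathsf{ok}}()\qquad\qquad R_{\mathsf{fail}}=\mathsf{end}_{\mathsf{stop}}()\\
R_{\mathsf{var}_x}&=\bar u.\mathsf{get}_x;\ u\triangleright_l\{\mathsf{go}:u(a);\mathsf{link}(a)\}\\
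R_{\mathsf{abs}_x}&=\bar u.\mathsf{arg}_{|x|};\ u\triangleright_{v,l}\{\mathsf{go}:u(\tilde a);\mathsf{age}(v);\mathsf{be}_{\mathsf{int}_x}(v,\tilde a)\}\\
R_{\mathsf{int}_x}&=\mathsf{pick}_{i\le1}\ \bar u.\mathsf{step};\mathsf{age}(v,\tilde z);\mathsf{be}_{\mathsf{sub}_{x,|x|}}(v,\tilde z)\\
R_f&=\bar v.\mathsf{run};\ v.\mathsf{case}\{e:v();\mathsf{end}_e(\tilde z),\ \ \mathsf{step}:\bar u.\mathsf{step};\mathsf{age}(\tilde z);\mathsf{be}_f(v,\tilde z),\ \ r:H_{f,r}\}
\end{aligned}$$
In the last line $f$ is a frame, there is a branch for each $e$ and each request $r$, and
$$H_{f,r}=\begin{cases}
\mathsf{end}_{\mathsf{stop}}(v,\tilde z)&f\text{ refuses }r\\
\bar u.r;\ u\triangleright_{v,\tilde z,l}\{\mathsf{go}:u(\tilde a);\mathsf{age}(\tilde z);\bar v.\mathsf{go};\bar v\langle\tilde a\rangle;\mathsf{be}_f(v,\tilde z)\}&f\text{ relays }r\\
\mathsf{pick}_{i\le1}\ \bar u.\mathsf{step};\mathsf{age}(\tilde z);\bar v.\mathsf{go};\bar v\langle\tilde z\rangle;\mathsf{link}(v)&f=\mathsf{app}_k\text{ serves }r\\
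\mathsf{pick}_{i\le k}\ \bar u.\mathsf{step};\mathsf{age}(\tilde z);\bar v.\mathsf{go};\bar v\langle z_i\rangle;\mathsf{be}_{\mathsf{sub}_{x,k-1}}(v,\tilde z\setminus z_i)&f=\mathsf{sub}_{x,k}\text{ serves }r.
\end{cases}$$
The length of $\tilde a$ is always the arity of the request. The *body* of $f$ and the library of a class $\kappa$ are:
$$\begin{aligned}
B^0_f&=u\triangleright_{\tilde v,l}\{\}&B^{n+1}_f&=u\triangleright_{\tilde v,l}\{\mathsf{idle}:\mathsf{age}(\tilde v);\mathsf{be}_f(\tilde v),\ \mathsf{run}:R_f\}\\
L^0_\kappa(u)&=u\triangleright\{\}&L^{n+1}_\kappa(u)&=(\nu l)\big(L^n_\kappa(l)\mid u\triangleright_l\{f:u(\tilde v);B^n_f\}_{f\in\kappa}\big).
\end{aligned}$$
Note that $L^n_\kappa$ occurs only once in $L^{n+1}_\kappa$.

**Definition 2 (Translation).** For $f$ in class $\kappa$, let $\mathsf{Node}^n_f=(\nu l)(L^n_\kappa(l)\mid B^n_f)$ and
$$[\![f(M_1,\dots,M_a)]\!]^n_u=(\nu v_1)\big([\![M_1]\!]^n_{v_1}\mid\cdots(\nu v_a)([\![M_a]\!]^n_{v_a}\mid\mathsf{Node}^n_f)\cdots\big).$$
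Let $\mathsf{Ok}=\checkmark+\mathbf 0$. The *clock* is given by $K^0=\mathsf{kill}(u);\mathbf 0$ and
$$K^{n+1}=\bar u.\mathsf{run};\ u.\mathsf{case}\{\mathsf{ok}:u();\mathsf{Ok},\ \ \mathsf{stop}:u();\mathbf 0,\ \ \mathsf{step}:K^n,\ \ r:\mathsf{kill}(u);\mathbf 0\}.$$
Taking $X=X(M)$ and $n=w(M)+1$, put $\mathsf{Run}(M)=(\nu u)([\![M]\!]^n_u\mid K^n)$. Then
$$\mathcal T(M)=\begin{cases}\mathsf{Run}(M)&\text{if }M\text{ is not final}\\ \mathsf{Ok}&\text{if }M\text{ has head }\checkmark\\ \mathbf 0&\text{otherwise.}\end{cases}$$

For a final term, $\mathcal T(M)$ is just the result of executing $\mathsf{Run}(M)$ (Lemma 5).

### 4.2 Translation Correctness

**Static correctness.** Let $\mathrm{dom}(\sigma^k\to\tau)=\sigma$ and $\mathrm{cod}(\sigma^k\to\tau)=\tau$, and let both maps fix $\mathbf{unit}$. Write $\&_{\mathsf d}\{\cdots\}$ for $\&\{\mathsf{drop}:\mathbf 1,\cdots\}$, and $A^k\multimap B$ for the curried type with $k$ arguments $A$. Given a strict type $\sigma_x$ for each $x\in X$, define $[\![\tau]\!]^0=\&_{\mathsf d}\{\}$ and
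$$[\![\tau]\!]^{n+1}=\&_{\mathsf d}\left\{\mathsf{idle}:[\![\tau]\!]^n,\ \ \mathsf{run}:\oplus\left\{\begin{array}{l}\mathsf{ok}:\mathbf 1,\quad\mathsf{stop}:\mathbf 1,\quad\mathsf{step}:[\![\tau]\!]^n,\\ \mathsf{get}_x:\&_{\mathsf d}\{\mathsf{go}:[\![\sigma_x]\!]^n\multimap[\![\tau]\!]^n\},\\ \mathsf{arg}_k:\&_{\mathsf d}\{\mathsf{go}:([\![\mathrm{dom}\,\tau]\!]^n)^k\multimap[\![\mathrm{cod}\,\tau]\!]^n\}\end{array}\right\}\right\},$$
with one label for each request.

**Theorem 1 (Type Preservation).** *If $\Gamma\vDash M:\tau$ and the types $\sigma_x$ are those of the derivation, then $[\![M]\!]^n_u\vdash u:[\![\tau]\!]^n$ for all $n$. For arbitrary $M\in\Lambda$, the same holds with $\tau$ and all $\sigma_x$ equal to $\mathbf{unit}$. In all cases $\mathcal T(M)\vdash\emptyset$.*

**Theorem 2 (Size).** *$\mathcal T(M)$ has $O(|M|^4)$ constructors and is computable in polynomial time.*

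**Dynamic correctness.** Call a well-typed process *simple* if each of its choices is a die or $\mathsf{Ok}$, and $\checkmark$ occurs only in $\mathsf{Ok}$. Its *threads* are its maximal subprocesses that are forwarders, prefixed processes, dice, or $\mathsf{Ok}$. Its *net* is the multiset of its threads together with the names restricted outside them, up to renaming those names.

A *move* either removes a forwarder on a restricted name, identifying its two names, or synchronizes the two threads that share a restricted name. A move that synchronizes a die is a *throw*. All other moves are *administrative*, and $\Rightarrow$ denotes a sequence of zero or more of them.

By Lemma 2, moves are exactly the copy-free reductions, in either semantics. Also, each closed simple process $P$ has a unique administrative normal form $P{\downarrow}$. We write $P\asymp Q$ if $P{\downarrow}$ and $Q{\downarrow}$ have the same net.

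**Theorem 3 (Bisimulation).** *Let $P$ be closed and simple, with $P\asymp\mathcal T(M)$.*

1. *If $P$ moves administratively to $P'$, then $P'\asymp\mathcal T(M)$.*
2. *If $P$ throws to $P'$, then $M\to M'$ for some $M'$ with $P'\asymp\mathcal T(M')$.*
3. *If $M\to M'$, then either $M$ is final and $P\asymp\mathcal T(M')$, or administrative moves followed by one throw lead from $P$ to some $P'\asymp\mathcal T(M')$.*
4. *$M$ has head $\checkmark$ if and only if $P\Rightarrow\mathsf{Ok}$.*

Thus $M$ and $\mathcal T(M)$ are branching bisimilar under copy-free reduction. Every process reached already represents a reduct of $M$, so no choice is made early or in part.

To cover all reductions, we use the criteria adopted in [10], which go back to Gorla [6]. A term *has success* if it reduces to a term with head $\checkmark$. A process has success if it reduces to a process with an unguarded $\checkmark$. A *branch* of $P$ is a net obtained by replacing every unguarded choice with one of its summands; here $\checkmark$ counts as a thread.

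**Theorem 4 (Tight Correctness under Both Semantics).** *Let $\longmapsto$ be the lazy or the eager semantics. The translation $\mathcal T:(\Lambda,\to)\to(\Pi,\longmapsto)$ satisfies:*

1. *Completeness: if $M\to^*M'$, then $\mathcal T(M)\longmapsto^*P\equiv\mathcal T(M')$ for some $P$.*
2. *Weak soundness: if $\mathcal T(M)\longmapsto^*P$, then $M\to^*M'$ and $P\longmapsto^*P'\equiv\mathcal T(M')$ for some $M'$ and $P'$.*
3. *Success sensitivity: $M$ has success if and only if $\mathcal T(M)$ has success.*
4. *Soundness of branches: if $\mathcal T(M)\longmapsto^*P$, then every branch of $P$ is a branch of some $S\asymp\mathcal T(M')$ with $M\to^*M'$.*

Items 1–3 are the definition of a correct translation in [10]. Item 4 also constrains the intermediate states.

**Remark 1 (Idempotence).** We send final terms to two outcomes, with $\mathsf{Ok}+\mathbf 0\equiv\mathsf{Ok}$, because of the law $P\equiv P+P$. The two copies of $P$ can run independently, so weak soundness must account for sums of results.

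Read literally, this law also affects the translation of [10]. The term
$$M=(x_1\,\langle x_2\,\langle\rangle\rangle)\,\langle\!|\,\mathtt{fail}^\emptyset,\checkmark/x_1,x_2\,|\!\rangle$$
has two normal forms, $\mathtt{fail}^\emptyset$ and $(\checkmark\,\langle x_2\,\langle\rangle\rangle)\langle\!|\mathtt{fail}^\emptyset/x_2|\!\rangle$. By completeness and idempotence, the translation of $M$ in [10] reduces to the sum of their translations. This sum is irreducible, and it has one branch without restrictions and one with. But every reduct of $M$ is translated there either to the single prefix $\bar u.\mathtt{none}$ or to a restriction. Since $\equiv$ preserves branches (Appendix C), weak soundness up to $\equiv$ fails for that translation unless idempotence is restricted. Theorem 4 needs no such restriction.

**Remark 2 (Beta at a distance).** Under the rules of §3, a substitution between an abstraction and its argument blocks (Beta), whereas the soundness proof in [10] moves it aside. One can allow this, in the style of [1], by the rule $E[\lambda x.M]\,C\to E[M\langle\!\langle C/x\rangle\!\rangle]$ for contexts $E$ without application frames.

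Theorems 2–4 hold for this variant if $\mathsf{sub}$ frames also relay $\mathsf{arg}$ requests. In Lemma 1, such a request then travels to the innermost application. Processes are typed with $\mathbf{unit}$ everywhere, as in the second part of Theorem 1. The other proofs do not depend on which requests are relayed.

## 5 Summary and Related Work

We have shown that $\mathsf s\pi^+$ represents $\lambda^\ell_{\mathtt C}$ tightly and in polynomial size, and that laziness of choice is not needed for this. The construction has the following costs.

- The map $[\![\cdot]\!]^n$ is compositional, but $\mathcal T$ also chooses $n$ and $X$, adds a clock, and evaluates final terms.
- Family names serve as labels, so renaming families renames labels.
- The translation of types differs from that of [10]. It leaves multiplicities to be checked at run time, and its types are small only if common subexpressions are shared. Processes contain no type annotations.

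We do not treat the unrestricted resources covered by [9] and by the appendices of [10]. Copying them would invalidate both our naming convention and our weight.

**Related Work.** The closest results are those of [9,10], also presented in Paulus's thesis [14]. Earlier translations of resource λ-calculi are due to Boudol and Laneve [3], without types, and to Paulus et al. [15], with confluent choice. Kokke et al. [11], Qian et al. [18], and Rocha and Caires [19] obtain races or shared state by adding connectives to linear logic. We share a bag without extending the logic.

Several ingredients are borrowed. Serving and relaying requests is the mechanism of effect handlers [17], and Orchard and Yoshida [13] encode effects with sessions. Stratifying a circular type by the number of remaining steps is step-indexing [2]. Hatzel et al. [8] use a top-level coordinator to obtain an encoding of CSP without partial commitments. The use of confluence to ignore administrative moves is standard [7]. Peters and van Glabbeek [16] relate soundness to bisimulation, and weak soundness to a coarser simulation, which explains what Theorem 3 adds to the usual criteria.

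## A Proofs of Type Preservation and the Size Bound

**Proof of Theorem 1.** The *profile* of a node lists the types of its children, followed by its own type. Both type assignments in the theorem give profiles of these forms:
$$\begin{gathered}\mathsf{var}_x:(\,;\sigma_x)\qquad\mathsf{succ},\mathsf{fail}:(\,;\rho)\qquad\mathsf{app}_k:(\rho,\mathrm{dom}\,\rho,\dots,\mathrm{dom}\,\rho;\ \mathrm{cod}\,\rho)\\ \mathsf{abs}_x:(\theta;\rho)\ \text{ with }\mathrm{dom}\,\rho=\sigma_x,\ \mathrm{cod}\,\rho=\theta\qquad\mathsf{int}_x,\mathsf{sub}_{x,k}:(\theta,\sigma_x,\dots,\sigma_x;\ \theta).\end{gathered}$$
Fix a node, and extend its profile to its class $\kappa$ using the same $\theta$. If $\rho$ is not already given, take $\rho=\sigma_x^1\to\theta$. Define the library types by $Y^0=\&_{\mathsf d}\{\}$ and
$$Y^{n+1}=\&_{\mathsf d}\{f:[\![\rho_1]\!]^n\multimap\cdots\multimap[\![\rho_a]\!]^n\multimap[\![\rho_0]\!]^n\}_{f\in\kappa},$$
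where $(\rho_1,\dots,\rho_a;\rho_0)$ is the profile of $f$. We claim that
$$B^n_f\vdash u:[\![\rho_0]\!]^n,\ v_1:\overline{[\![\rho_1]\!]^n},\ \dots,\ v_a:\overline{[\![\rho_a]\!]^n},\ l:\overline{Y^n}.$$

The abbreviation $\mathsf{kill}$ consumes any name whose type is dual to some $\&_{\mathsf d}\{\cdots\}$. This types every $\mathsf{drop}$ branch and every $\mathsf{end}_e$, and settles level 0.

At level $n+1$, $\mathsf{age}$ lowers a child to level $n$. The prefix $\bar v\langle a\rangle$ consumes $a:\overline A$ and turns $v:\overline{A\multimap B}$ into $v:\overline B$. Hence $\mathsf{be}_g$ is typable whenever its arguments and $u$ follow the profile of $g$ at level $n$. This types the $\mathsf{idle}$ branch and the $\mathsf{step}$ branch of frames. Next, $\mathsf{pick}$ is typable in any context that types all its continuations, with $c:\oplus\{i:\mathbf 1\}_i$. This types $R_{\mathsf{int}_x}$. The remaining cases are:

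- A variable receives $a:\overline{[\![\sigma_x]\!]^n}$ and links it to $u:[\![\sigma_x]\!]^n$.
- An abstraction receives $|x|$ names of type $\overline{[\![\sigma_x]\!]^n}$, after which $u:[\![\theta]\!]^n$. With its aged body, this is the profile of $\mathsf{int}_x$.
- A frame relaying $\mathsf{get}_y$ receives $a:\overline{[\![\sigma_y]\!]^n}$, which is what $v$ expects. Afterwards all names follow the profile of $f$ at level $n$.
- A serving application sends $k$ aged names of type $\overline{[\![\mathrm{dom}\,\rho]\!]^n}$. It then links $v:\overline{[\![\mathrm{cod}\,\rho]\!]^n}$ to $u:[\![\mathrm{cod}\,\rho]\!]^n$.
- A serving substitution sends $z_i:\overline{[\![\sigma_x]\!]^n}$. What remains follows the profile of $\mathsf{sub}_{x,k-1}$.

This proves the claim. Induction on $n$ gives $L^n_\kappa(u)\vdash u:Y^n$, and induction on the tree types $[\![M]\!]^n_u$. Finally, $K^n\vdash u:\overline{[\![\tau]\!]^n}$ by induction on $n$, so $\mathcal T(M)\vdash\emptyset$. ∎

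**Proof of Theorem 2.** Let $m=|M|$. The number of requests, all arities, and $n=w(M)+1$ are $O(m)$. A body has $O(m)$ branches of size $O(m)$, and at most one serving branch, of size $O(m^2)$. So bodies have size $O(m^2)$, and a node of class $\kappa$ has size $O(n\,|\kappa|\,m^2)$.

The class of a binder $x$ has $|x|+3$ elements, and distinct binders have distinct families. The sum of $|\kappa|$ over all nodes is therefore $O(m)$. The clock has size $O(nm)$, so the total is $O(m^4)$. The status of $M$ and the process are both computed by the recursions that define them. ∎

## B Proof of Bisimulation

### B.1 Status and Reduction

**Lemma 1.**

1. *$M$ ends with $\mathsf{ok}$ if and only if its head is $\checkmark$.*
2. *If $M$ is final and $M\to M'$, then $M'$ is final and $\mathcal T(M)=\mathcal T(M')=\mathbf 0$.*
3. *If $M$ advances to $M_1,\dots,M_p$, then $w(M_i)=w(M)-1$ and $X(M_i)=X(M)$. Moreover, the one-step reducts of $M$ can be listed as $M'_1,\dots,M'_p$ with $\mathcal T(M'_i)=\mathcal T(M_i)$.*

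*Proof.* Write $M=E[H]$ and follow Definition 1 outwards from $H$.

If $H=\checkmark$, then $M$ ends with $\mathsf{ok}$ and is irreducible. If $H$ is a failure or an unmatched substitution, then $M$ ends with $\mathsf{stop}$. Only (Fail) can apply, and it leaves a failure as head.

If $H=x_j$, then $\mathsf{get}_x$ is relayed outwards, and the residual replaces $x_j$ by the supplied term. If an explicit substitution binds $x_j$, then that substitution is nonempty and is the only frame serving $\mathsf{get}_x$. So $M$ advances exactly to its (Fetch) reducts. Otherwise $M$ requests $\mathsf{get}_x$ and is irreducible.

If $H$ is an abstraction, consider the innermost frame. If it is an application to a bag of the right size, $M$ advances to its unique reduct. If it is an application to another bag, $M$ ends with $\mathsf{stop}$, and its unique reduct has an unmatched substitution as head. In the remaining cases $M$ is irreducible, and it either requests or ends with $\mathsf{stop}$.

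If $H$ is a matched intermediate substitution, $M$ advances to the term given by the right-hand side of (Sub). This is its unique reduct unless the body of $H$ is a failure. In that case both this term and the unique reduct, by (Fail), have a failure as head. Both then translate to $\mathbf 0$.

Finally, advancing turns $\mathsf{abs}_x$ into $\mathsf{int}_x$, or $\mathsf{int}_x$ into $\mathsf{sub}_{x,|x|}$, or $\mathsf{sub}_{x,k}$ into $\mathsf{sub}_{x,k-1}$. It deletes at most an application or a bound variable, of weight zero. So the weight drops by one and the families are unchanged. ∎

### B.2 Moves

**Lemma 2.**

1. *Simple processes with the same net are congruent without using idempotence. We identify such processes.*
2. *In either semantics, the copy-free reductions of a simple process are exactly its moves.*
3. *A closed simple process $P$ has a unique administrative normal form $P{\downarrow}$. If $P$ throws to $P'$, then $P{\downarrow}$ throws to some $P''$ with $P'\Rightarrow P''$.*
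4. *Let $S$ be reachable from $\mathcal T(M)$ by moves. If $\mathsf{Ok}$ is a thread of $S$, then $S=\mathsf{Ok}$. If the net of $S$ has no restricted name, then $S\in\{\mathbf 0,\mathsf{Ok}\}$.*

*Proof.* (1) By typing, threads and restricted names are the vertices and edges of a forest. The first scope law separates its trees. Within a tree, the second law moves any chosen restriction to the top, by induction on its depth. The net determines the nets of the two sides, and we conclude by induction on the number of edges.

(2) An administrative move is an instance of an axiom with singleton sums and D-contexts, which both semantics allow. A throw removes the other faces through an ND-context in the eager case, and by Discard in the lazy case.

Conversely, without idempotence and Distribute, the only sums available are dice and $\mathsf{Ok}$. Their summands have no reductions of their own and contain no forwarder, and the faces of a die have distinct prefixes. So every axiom is used with singleton sums, and a summand is deleted only when its die is thrown.

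(3) Each move consumes a prefix or a forwarder, so moves terminate. Each prefixed thread or die has one subject. Two different synchronizations therefore involve disjoint threads, unless they are throws of one die. Removing a forwarder contracts an edge on which no synchronization is possible, and only renames the other threads.

Hence an administrative move and any other move either have the same result or commute. This gives confluence of administrative moves. Commuting a throw along $P\Rightarrow P{\downarrow}$ gives the second claim.

(4) Our processes use parallel composition only within restrictions and outputs. So the net of $\mathcal T(M)$ is connected or empty, as is the net of each continuation in it, counting the two halves of an output separately.

Moves preserve connectedness. Removing a forwarder contracts an edge. A synchronization replaces its two threads by the nets of their continuations, which inherit their other names and remain joined. The exception is closing a session, which deletes a leaf.

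Now $\mathsf{Ok}$ has no free name, so it can only occur as the sole thread. Every other thread has a free name, which must be restricted because $S$ is closed. ∎

### B.3 One Round

Write $P*Q$ for the union of two nets, with their common free names restricted. This operation is associative and preserves moves. All compositions below are assumed to be well typed.

**Lemma 3.**

1. $L^n_\kappa(l)*(\mathsf{kill}(l);Q)\Rightarrow Q$.
2. $L^{n+1}_\kappa(l)*\mathsf{be}_f(\tilde v)\Rightarrow\mathsf{Node}^n_f$, for $f\in\kappa$.
3. $[\![M]\!]^n_u*(\mathsf{kill}(u);Q)\Rightarrow Q$.
4. $[\![M]\!]^{n+1}_u*(\mathsf{age}(u);Q)\Rightarrow[\![M]\!]^n_u*Q$.

*Proof.* Item 1 is by induction on $n$: a library kills the next one and closes. For item 2, the selection of $f$ and the transmission of $\tilde v$ leave $L^n_\kappa$ connected to $B^n_f$, with parent name $l$. The last forwarder renames that name to $u$.

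Items 3 and 4 are by induction on the tree of $M$. On $\mathsf{drop}$, the root kills its children by the induction hypothesis, kills its library by item 1, and closes. On $\mathsf{idle}$, it ages its children by the induction hypothesis and then becomes $\mathsf{Node}^n_f$ by item 2. ∎

**Lemma 4 (Round).** *Let $G=u.\mathsf{case}\{\ell:G_\ell\}_\ell$ and $Z=[\![M]\!]^{n+1}_u*(\bar u.\mathsf{run};G)$.*

1. *If $M$ ends with $e$ and $G_e=u();Q$, then $Z\Rightarrow Q$.*
2. *If $M$ requests $r$, then $Z\Rightarrow W*G_r$ for some $W$ whose only free name is $u$. For all $Q$ and $\tilde A=A_1,\dots,A_k$, with $k$ the arity of $r$,*
$$W*(\mathsf{kill}(u);Q)\Rightarrow Q,\tag{a}$$
$$W*(\bar u.\mathsf{go};\bar u\langle\tilde a\rangle;Q)*[\![A_1]\!]^n_{a_1}*\cdots*[\![A_k]\!]^n_{a_k}\Rightarrow[\![M\bullet\tilde A]\!]^n_u*Q.\tag{b}$$
3. *If $M$ advances to $M_1,\dots,M_p$, then $Z\Rightarrow D*G$, where every thread of $D$ is a $\mathsf{case}$, except for one die with $p$ faces that is ready to be thrown. Its $i$-th throw turns $D$ into some $D_i$ with $D_i*G\Rightarrow[\![M_i]\!]^n_u*G_{\mathsf{step}}$.*

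*Proof.* By induction on the tree of $M$. After the selection of $\mathsf{run}$, the root is $R_f$, connected to its library and children at level $n+1$. We execute $\mathsf{kill}$, $\mathsf{age}$, and $\mathsf{be}$ on these by Lemma 3.

*Success and failure.* The root selects $e$, kills its library, and closes $u$.

*Variables and abstractions.* The root selects its request. Let $W$ be what remains of $[\![M]\!]^{n+1}_u$. Its $\mathsf{drop}$ branch gives (a). For (b), a variable receives $a_1$, kills its library, and renames $a_1$ to $u$, leaving $[\![A_1]\!]^n_u$. An abstraction $\mathsf{abs}_x(M')$ receives $\tilde a$, ages $M'$, and becomes $\mathsf{Node}^n_{\mathsf{int}_x}$. This leaves $[\![\mathsf{int}_x(M',\tilde A)]\!]^n_u$.

*Intermediate substitutions.* Let $D$ consist of $R_f$, its library, and its children. All threads of libraries and of translated subterms are cases, so $D$ has the required shape. After the throw, $c$ is closed. The root selects $\mathsf{step}$, ages its children, and becomes $\mathsf{Node}^n_{\mathsf{sub}_{x,|x|}}$.

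*Frames.* Let $M=f(M',\tilde N)$. Apply the induction hypothesis to $M'$, with the case on $v$ in $R_f$ in the role of $G$.

If $M'$ ends with $e$, the root continues as $\mathsf{end}_e(\tilde z)$, which gives item 1.

If $M'$ advances, let $D$ be its waiting process together with the case on $v$, the library, and the other children. After throw $i$, the first child becomes $[\![M'_i]\!]^n_v$. The root selects $\mathsf{step}$, ages $\tilde N$, and becomes $\mathsf{Node}^n_f$, which gives item 3.

If $M'$ requests $r$, it becomes some $W'$ and the root continues as $H_{f,r}$. There are three cases.

- If $f$ refuses $r$, the root selects $\mathsf{stop}$, kills $W'$ by (a), kills its other children and its library, and closes. This gives item 1.
- If $f$ relays $r$, the root selects $r$. Let $W$ be what remains. Property (a) follows from (a) for $W'$. On $\mathsf{go}$, the root receives $\tilde a$, ages $\tilde N$, and passes $\tilde a$ to $W'$. By (b), $W'$ becomes $[\![M'\bullet\tilde A]\!]^n_v$. The root becomes $\mathsf{Node}^n_f$, which gives (b) for $W$.
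- If $f$ serves $r$, let $D$ be what remains. It has the required shape: in each construction of $W'$ above, all its threads are cases. After throw $i$, the root selects $\mathsf{step}$ and ages $\tilde N$. An application then passes all of $\tilde N$ to $W'$, obtains $[\![M'\bullet\tilde N]\!]^n_v$ by (b), and links $v$ to $u$. A substitution passes $N_i$, obtains $[\![M'\bullet N_i]\!]^n_v$ by (b), and becomes $\mathsf{Node}^n_{\mathsf{sub}_{x,k-1}}$ with the remaining resources. Both results are those of Definition 1. ∎

**Lemma 5.** *For every $M$, $\mathsf{Run}(M)\Rightarrow\mathcal T(M)$. If $M$ is not final, with reducts $M'_1,\dots,M'_p$ as in Lemma 1, then the moves of $\mathcal T(M){\downarrow}$ are $p$ throws, whose results $P_i$ satisfy $P_i\Rightarrow\mathcal T(M'_i)$.*

*Proof.* Apply Lemma 4 to the clock, with $n=w(M)$. If $M$ ends, item 1 yields $\mathsf{Ok}$ or $\mathbf 0$, as required by Lemma 1(1). If $M$ requests, (a) yields $\mathbf 0$. Otherwise $\mathsf{Run}(M)=\mathcal T(M)$. This proves the first claim.

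If $M$ advances, the process $D*G$ of item 3 has no administrative move, so it is $\mathcal T(M){\downarrow}$. Its $i$-th throw leads administratively to $[\![M_i]\!]^n_u*K^n$. By Lemma 1(3), $n=w(M_i)+1$ and $X(M_i)=X(M)$, so this process is exactly $\mathsf{Run}(M_i)$. The first claim gives $\mathsf{Run}(M_i)\Rightarrow\mathcal T(M_i)=\mathcal T(M'_i)$. ∎

**Proof of Theorem 3.** Item 1 is uniqueness of administrative normal forms.

For item 2, Lemma 2(3) gives a throw from $P{\downarrow}=\mathcal T(M){\downarrow}$ to some $P''$ with $P'\Rightarrow P''$. So $M$ is not final, and Lemma 5 gives $P''\Rightarrow\mathcal T(M')$ for a one-step reduct $M'$.

Item 3 follows from Lemma 1(2) if $M$ is final. Otherwise it follows from $P\Rightarrow\mathcal T(M){\downarrow}$ and Lemma 5.

For item 4, Lemma 5 shows that $\mathcal T(M){\downarrow}=\mathsf{Ok}$ forces $M$ to be final. For a final term, this equation holds exactly when the head is $\checkmark$. ∎

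## C Proof of Tight Correctness under Both Semantics

Fix $M$, and let $\mathcal S$ be the set of processes reachable from $\mathcal T(M)$ by moves. Theorem 3 and Lemma 5 give the following fact.

**(†)** Every $S\in\mathcal S$ satisfies $S\asymp\mathcal T(M')$ for some $M'$ with $M\to^*M'$. Either $S$ has a move, or $M'$ is final and $S=\mathcal T(M')\in\{\mathbf 0,\mathsf{Ok}\}$.

### C.1 Completeness

Let $M\to M'$. If $M$ is final, then $\mathcal T(M)=\mathcal T(M')$ by Lemma 1(2). Otherwise moves lead from $\mathcal T(M)$ to $\mathcal T(M')$ by Lemma 5. Moves are reductions of both semantics by Lemma 2(2). Iterating proves Theorem 4(1). ∎

### C.2 Soundness

Let $\mathcal B(P)$ be the set of branches of $P$. We identify threads that have the same prefix and congruent continuations. Then $\equiv$ preserves $\mathcal B$. Indeed, the laws of $+$ are laws of set union, the other laws preserve nets, and rewriting under a prefix preserves the thread. Call a branch *terminal* if it has no restricted name.

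**Lemma 6.** *Let $P$ be well typed and $P\longmapsto Q$. Then*
$$\mathcal B(Q)=\mathcal K\cup\mathcal B(R_1)\cup\dots\cup\mathcal B(R_q),$$
*where $\mathcal K\subseteq\mathcal B(P)$ contains all terminal branches of $P$, and each $R_i$ results from a branch of $P$ by one move.*

*Proof.* By induction on the derivation.

For an axiom of either semantics, $P$ is a restriction, so it has no terminal branch. Take $\mathcal K=\emptyset$. To obtain the $R_i$, choose a surviving summand on each side. Resolve the choices in their contexts and, for the forwarder axiom, in the partner process. Then make the move. The branches of the right-hand side are exactly the branches of these results.

The rules for $\equiv$ and Distribute do not change sets of branches. Discard only adds branches to the left-hand side, and none of them is terminal. For a context $[\cdot]+P'$, add $\mathcal B(P')$ to $\mathcal K$. For parallel composition and restriction, compose each member of $\mathcal K$ and each $R_i$ with each branch of the other component. ∎

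**Lemma 7.** *Let $\mathcal T(M)\longmapsto^*P$.*

1. *Every branch of $P$ is a branch of a member of $\mathcal S$.*
2. *The set of terminal branches of $P$ is a union of sets $\mathcal B(T)$ with $T\in\mathcal S\cap\{\mathbf 0,\mathsf{Ok}\}$.*

*Proof.* Both claims hold for $\mathcal T(M)$. For the inductive step we use Lemma 6. Suppose $R$ results by a move from $B\in\mathcal B(S)$, with $S\in\mathcal S$. Then $S$ has the corresponding move, which is a throw if the move uses a face of a die. Its result $S'\in\mathcal S$ satisfies $\mathcal B(R)\subseteq\mathcal B(S')$. This proves item 1.

For item 2, old terminal branches persist, so suppose that $R$ has a terminal branch. All branches of a simple process have the same restricted names. Hence $S'\in\{\mathbf 0,\mathsf{Ok}\}$ by Lemma 2(4). Now $S$ has no die as a thread, since the name of that die would still be restricted in $S'$, even after a throw. It does not have $\mathsf{Ok}$ as a thread either, by Lemma 2(4). So $B$ is the net of $S$, and $\mathcal B(R)=\mathcal B(S')$. ∎

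Lemma 7(1) and (†) prove Theorem 4(4). For weak soundness, we also need to run a process to its end. The flattening step below follows the deadlock-freedom proof in [10].

**Lemma 8.** *If $\mathcal T(M)\longmapsto^*P$, then $P\longmapsto^*P'$ for some $P'$ without unguarded restrictions.*

*Proof.* Define a positive integer $\mu$ on processes. It is 1 on $\mathbf 0$ and $\checkmark$, and 2 on forwarders and $\bar x[\,]$. A prefix doubles the value of its continuation, and a case doubles the sum of the values of its continuations. Finally,
$$\mu(P+Q)=\mu(P)+\mu(Q),\qquad\mu(P\mid Q)=\mu\big((\nu x)(P\mid Q)\big)=\mu(P)\,\mu(Q).$$
All laws of $\equiv$ except idempotence preserve $\mu$. So does distribution, because a D-context multiplies $\mu$ by a constant. Deleting summands does not increase $\mu$, and each axiom strictly decreases it. It therefore suffices to find a reduction that avoids idempotence whenever $P$ has an unguarded restriction.

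In that case $P$ has a non-terminal branch $B$. By Lemma 7(1), $B\in\mathcal B(S)$ for some $S\in\mathcal S$, and $S$ has a move by (†). Then $B$ has a move too: if the move of $S$ is a throw, use the face that $B$ has kept.

In the eager case, the threads involved occur in $P$ under ND-contexts, up to commutativity. So an axiom applies.

In the lazy case, take the outermost restriction $(\nu x)(P_1\mid P_2)$ around these threads. It is closed, because $P\vdash\emptyset$. By repeated use of Distribute on both sides, it suffices to reduce $(\nu x)(\sum_iA_i\mid\sum_jA'_j)$, where the summands are all the resolutions of the unguarded choices in $P_1$ and $P_2$.

If the move lies within one summand, make it there. This covers forwarders, since one of their two names differs from $x$ and so is restricted within the summand.

Otherwise the move synchronizes prefixes $\alpha$ and $\beta$ on $x$. By typing, each summand has a thread in which $x$ is free. Discard therefore deletes the summands whose thread does not begin with $\alpha$, respectively $\beta$. An axiom applies to those that remain. ∎

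**Proof of Theorem 4(2).** Take $P'$ from Lemma 8. It is closed and has no unguarded restriction, so it is built from $\mathbf 0$ and $\checkmark$ by $\mid$ and $+$. All its branches are terminal. Since $\mathcal B(\mathbf 0)\subseteq\mathcal B(\mathsf{Ok})$, Lemma 7(2) gives $\mathcal B(P')=\mathcal B(T)$ for a single $T\in\mathcal S\cap\{\mathbf 0,\mathsf{Ok}\}$.

In particular, no branch contains two copies of $\checkmark$. In every parallel composition in $P'$, one side is therefore free of $\checkmark$, and so congruent to $\mathbf 0$. Hence $P'$ is congruent to a sum of copies of $\mathbf 0$ and $\checkmark$. This sum has the same branches as $T$, so $P'\equiv T$. By (†), $T=\mathcal T(M')$ for some $M'$ with $M\to^*M'$. ∎

### C.3 Success Sensitivity

If $M$ has success, completeness shows that $\mathcal T(M)$ reduces to $\mathsf{Ok}$, up to $\equiv$.

Conversely, suppose $\mathcal T(M)$ reduces to a process with an unguarded $\checkmark$. Some branch of that process contains $\checkmark$. By Lemma 7(1) and Lemma 2(4), $\mathsf{Ok}\in\mathcal S$. By (†), $M$ reduces to a term with head $\checkmark$.

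The definition in [10] asks that the successful process have the shape $(Q_1\mid\checkmark)+Q_2$. The same proof applies, because $\mathsf{Ok}\equiv(\mathbf 0\mid\checkmark)+\mathbf 0$. This proves Theorem 4(3). ∎
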